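\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Af}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CB}{{\mathcal B}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\title{Rational curves through general points\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In characteristic $0$, if two general points of a variety lie on a rational curve,
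then so does any finite number of general points.
We show that this fails at every step in every characteristic $p>0$:
for each $m \geq 2$ there is a variety on which $m$ general points lie on a rational curve
but $m+1$ do not.
More generally, given a covering family of unirational subvarieties of a variety $B$,
we construct a variety $X$ over $B$ in which the general member has unirational preimage
and in which every rational curve lies over a single member.
The variety $X$ is open in an elementary abelian $p$-cover of a vector bundle.
The proof compares the wild ramification of this cover along certain lines with its
ramification along an arbitrary rational curve.
\end{abstract}

\section{Introduction}

The theory of rationally connected varieties, due to Campana \cite{Ca} and to
Koll\'ar, Miyaoka and Mori \cite{KMM}, rests on gluing rational curves and smoothing the result.
Call a variety {\it $m$-connected} if $m$ general points of it lie on an irreducible rational curve,
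so that rational connectedness is the case $m=2$.
In characteristic $0$, smoothing shows that the value of $m \geq 2$ makes no difference:
a rationally connected variety is $m$-connected for all $m$.

In characteristic $p$, the same argument works for smooth proper varieties which are
{\it separably} rationally connected \cite[IV.3.9]{Ko}.
But a rationally connected variety need not contain any free rational curve.
The classical examples, such as Shioda's Fermat surfaces \cite{Sh}, are unirational.
They are therefore still $m$-connected for all $m$, by interpolation instead of deformation theory.

This leaves the question whether rational connectedness implies $m$-connectedness for all $m$
in characteristic $p$.
Several neighboring statements are known to fail.
The maximal rationally chain connected quotient of a variety can be uniruled \cite{Go}.
Waldron and Witaszek \cite{WW} found a smooth Fano fourfold which is not separably rationally connected.
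Church \cite{Ch} found simply connected supersingular surfaces which are not uniruled.
None of these works answers the question, and we know of no published answer even for $m=3$.

\paragraph{Results.}

Let $k$ be an algebraically closed field of characteristic $p>0$.
In this paper, we show that the conditions of $m$-connectedness over $k$ are all different.
Corollary \ref{Clinear} states that for all $n \geq m \geq 2$ there is a smooth quasi-projective
$k$-variety $X$ which is $m$-connected but not $(m+1)$-connected.
It has a dominant morphism to $\PP^n$ which sends every rational curve,
and every unirational subvariety, into a linear space of dimension $m-1$.

This follows from the main result, Theorem \ref{Tmain}, which shows that the images of
rational curves can be prescribed.
Suppose $\{Z_\tau\}$ is any covering family of unirational subvarieties of a variety $B$.
Then there is a dominant morphism $\pi: X \to B$ such that $\pi^{-1}(Z_\tau)$ is unirational for
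generic $\tau$ and such that each rational curve on $X$ lies in some $\pi^{-1}(Z_\tau)$.

Koll\'ar \cite{Ko2} asks for rationally connected varieties which are not unirational and,
more strongly, for ones which are not covered by rational surfaces.
Corollary \ref{Csurface} solves a relative form of the second problem in characteristic $p$.
Every rationally connected variety $B$ of dimension at least $2$ is dominated by a rationally connected
variety in which no unirational subvariety has image of dimension greater than $1$ in $B$.

Since $m$-connectedness is a birational property, Corollary \ref{Clinear} also gives
normal projective examples. We do not construct smooth projective models; see Remark \ref{Rlimits}.

\paragraph{Outline.}

Section \ref{Sback} collects facts about rational curves, about covers of the line of conductor one,
and about varieties all of whose curves have large gonality.

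In Section \ref{Sgate}, we study the solutions, over a rational function field, of a system of
equations $z_j^q-z_j=f_j(x)$. Here $x$ is a linear functional on a space of forms.
An estimate at the poles of $x$ shows that the derivative of $x$ has small rank,
Proposition \ref{Prank}.
From this we attach to each solution a constant point $\tau$ of an auxiliary variety,
Proposition \ref{Ppoint}.

In Section \ref{Smain}, we impose these equations on a vector bundle over $B$.
The point $\tau$ then selects the member $Z_\tau$ over which a given rational curve lies.
Conversely, over $Z_\tau$ the bundle is ruled by lines along which the cover has conductor one.
The preimages of these lines are rational, and this supplies the curves which connect $X$.

\section{Rational curves and covers of curves} \label{Sback}

\subsection{Connecting general points}

Varieties are integral, separated and of finite type over an algebraically closed field,
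which is $k$ unless another is named.
Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$.
A point of $X(\Omega)$ is {\it generic over $k$} if it lies over the generic point of $X$.
A {\it rational curve} on $X$ is a non-constant $\Omega$-morphism from a dense open subset of
$\Af^1_\Omega$ to $X_\Omega$.
A variety is {\it unirational} if it is dominated by an open subset of an affine space.
No separability is required.

\begin{definition}
Let $m \geq 2$. A variety $X$ is {\it $m$-connected} if there is a point $(\xi_1, \ldots, \xi_m)$
of $X^m(\Omega)$, generic over $k$, such that $\xi_1, \ldots, \xi_m$ lie on one rational curve.
\end{definition}

Any two generic points are conjugate under the automorphisms of $\Omega$ over $k$,
so the choice of point is irrelevant.
By spreading out, for $\dim X>0$ it is equivalent to ask for a variety $M$ and a rational map
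$M \times \PP^1 \dashrightarrow X$ such that $M \times (\PP^1)^m \dashrightarrow X^m$ is dominant.
The condition depends only on the function field of $X$.
For $m=2$ and $X$ proper, it is rational connectedness in the sense of \cite[IV.3.2]{Ko}.

\begin{lemma} \label{Luni}
Suppose $k_1$ is an algebraically closed field with $k \subset k_1 \subset \Omega$.
Suppose $\phi:U \to Y$ is a dominant morphism of $k_1$-varieties with $U$ open in $\Af^n$.
\begin{description}
\item{(i)} Every finite purely inseparable extension of $k_1(Y)$ is the function field of a
unirational variety.
\item{(ii)} Every finite subset of $\phi(U(\Omega))$ with at least two elements lies on a rational curve.
\end{description}
\end{lemma}

Note that $\phi(U(\Omega))$ contains all points of $Y(\Omega)$ which are generic over $k_1$.

\begin{proof}
If $k_1(Y) \subset k_1(w_1, \ldots, w_n)$, then the extension in (i) embeds in
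$k_1(w_1^{1/p^i}, \ldots, w_n^{1/p^i})$ for large $i$.
For (ii), lift the points to $U(\Omega)$ and pass a polynomial curve through the lifts.
\end{proof}

\subsection{Covers of conductor one}

From now on, $q=p^3$.
The next lemma is a form of the standard fact that a connected elementary abelian $p$-cover of
the line, branched at one point and with conductor one, has genus $0$ whatever its degree.
See \cite{GS} for the equations and genera of such covers.

\begin{lemma} \label{Lline}
Suppose $F$ is a perfect field containing $\FF_q$ and $a_j,b_j,c_j \in F$ for $1 \leq j \leq r$.
Suppose that
$$\Big(\sum_j \lambda_j a_j\Big)^p+\sum_j \lambda_j b_j \neq 0$$
for every non-zero $\lambda \in \FF_q^r$.
Then the curve $\Gamma \subset \Af_F^{r+1}$ with equations $z_j^q-z_j=c_j+a_ju+b_ju^p$
is isomorphic to $\Af^1_F$.
\end{lemma}

\begin{proof}
Omitting the $c_j$ gives the equations of a subgroup $G$ of $\GG_a^{r+1}$,
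and $\Gamma$ is a $G$-torsor.
The group $G$ is an $\FF_q^r$-torsor over the $u$-line, so it is smooth of dimension one.

Suppose $G$ is disconnected over $\overline{F}$.
Then its monodromy over the $u$-line is killed by a non-zero homomorphism $\FF_q^r \to \FF_p$.
This homomorphism has the form $\zeta \mapsto \Tr(\sum \lambda_j \zeta_j)$ with $\lambda \neq 0$.
Let $a=\sum \lambda_j a_j$ and $b=\sum \lambda_j b_j$.
The associated $\FF_p$-torsor is generated by $w=\sum_j \sum_{i=0}^2 (\lambda_j z_j)^{p^i}$
and has equation $w^p-w=au+bu^p$.
It is trivial, so this equation has a solution in $\overline{F}[u]$.
The solution must have the form $\gamma u+\gamma'$.
Thus $a=-\gamma$ and $b=\gamma^p$, which contradicts $a^p+b \neq 0$.

Hence $G$ is a smooth connected unipotent group of dimension one.
Since $F$ is perfect, $G \simeq \GG_a$ by \cite[Cor.\ 15.5]{Bor}.
The lemma follows because $H^1(F,\GG_a)=0$.
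\end{proof}

\subsection{Varieties whose curves have large gonality}

\begin{definition}
A closed subvariety $D \subset \PP^s$ has {\it large gonality} if the following holds.
Whenever a smooth projective connected $\Omega$-curve $C'$ has a finite morphism to $\PP^1_\Omega$
of degree less than $3p^s$, every $\Omega$-morphism $C' \to D_\Omega$ is constant.
\end{definition}

\begin{lemma} \label{Lgon}
Suppose $T$ is a projective variety of dimension $\delta>0$.
Then there is a finite surjective morphism $D \to T$ and an embedding $D \subset \PP^s$
for which $D$ has large gonality.
\end{lemma}

\begin{proof}
Embed $T \times (\PP^2)^\delta$ in some $\PP^s$ and let $N=3p^s$.
Let $C \subset \PP^2$ be a smooth curve of degree $N+1$.
Choose finite surjective morphisms $T \to \PP^\delta$ and $C \to \PP^1$.
The second yields a finite surjective morphism $C^\delta \to \Sym^\delta \PP^1=\PP^\delta$.
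Let $D \subset \PP^s$ be a reduced irreducible component of $T \times_{\PP^\delta} C^\delta$
which surjects onto $T$.

The projection $D \to C^\delta$ is finite.
So a non-constant morphism $C' \to D_\Omega$ yields a finite morphism $C' \to C_\Omega$.
Push forward the fibres of $C' \to \PP^1_\Omega$ to $C_\Omega$.
This gives linearly equivalent effective divisors of degree at most $N-1$.
They cover $C_\Omega$, so they are not all equal.
On the other hand, $\omega_C=\CO_C(N-2)$, and plane curves of degree $N-2$ separate every subscheme
of length at most $N-1$.
By Riemann-Roch, no effective divisor of degree at most $N-1$ on $C_\Omega$ moves.
This is a contradiction.
\end{proof}

\section{Solutions over a rational function field} \label{Sgate}

We introduce a space of polynomials $f$ and study those $x$ for which
enough of the equations $z^q-z=f(x)$ are solvable in $\Omega(u)$.
The use of symmetric differentials to constrain rational curves goes back to Bogomolov \cite{Bog}.
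Church \cite{Ch} combines it with descent along Frobenius in characteristic $p$.
Our differentials are determinants obtained by differentiating the defining equations,
as in the work of Brotbek \cite{Br}.

\subsection{Definition of the equations} \label{Sforms}

Fix positive integers $s$ and $\ell$, and let
$$N=3p^s, \qquad d=2\ell+2N.$$
Let $S=k[t_0, \ldots, t_s]$, with graded pieces $S_e$.
Let $V$ be the affine space $\Hom_k(S_d,k)$.
For a field $K \supset k$, we view $x \in V(K)$ as a $K$-linear map $S_d \otimes K \to K$.

\paragraph{Apolarity.}

For $0 \leq e \leq d$, let $\Cat_e(x)$ be the matrix $(x(\mu\mu'))$.
Its rows are indexed by the monomials $\mu$ of degree $e$,
and its columns by the monomials $\mu'$ of degree $d-e$.
Let
$$\Ann(x)_e=\{g \in S_e \otimes K \ | \ x(g S_{d-e})=0\}.$$
These spaces, together with all forms of degree greater than $d$, make up a homogeneous ideal $\Ann(x)$.
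The codimension of $\Ann(x)_e$ in $S_e \otimes K$ is the rank of $\Cat_e(x)$.

\paragraph{The polynomials.}

For monomials $\mu$ of degree $d-p$ and $\nu$ of degree $d-1$, and for $0 \leq i,j \leq s$,
consider the function on $V \times V$ given by
\begin{equation} \label{Ebeta}
(x,\tilde{x}) \mapsto x(\mu t_i^p)\, \tilde{x}(\nu t_j)^p-x(\mu t_j^p)\, \tilde{x}(\nu t_i)^p.
\end{equation}
Let $\CB$ be the $k$-span of these functions.
Each $\beta \in \CB$ is linear in the first variable.
In the second variable it is additive and homogeneous of degree $p$.
Let $W$ be the space of polynomials $f(x)=\beta(x,x)$ with $\beta \in \CB$.

For a point $\tau$ of $\PP^s$, choose homogeneous coordinates and let $\epsilon_\tau$ be the
functional $g \mapsto g(\tau)$.
The function (\ref{Ebeta}) vanishes at $(\epsilon_\tau,\epsilon_\tau)$.
Therefore, if $f(x)=\beta(x,x)$ with $\beta \in \CB$, then
\begin{equation} \label{Eline}
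f(x+u\epsilon_\tau)=f(x)+\beta(\epsilon_\tau,x)\,u+\beta(x,\epsilon_\tau)\,u^p.
\end{equation}

\begin{definition}
Suppose $K$ is a rational function field in one variable over $\Omega$.
A point $x \in V(K)$ is {\it admissible} if there are $f_1, \ldots, f_r \in W$ and
$z_1, \ldots, z_r \in K$ with the following two properties:
$z_j^q-z_j=f_j(x)$ for all $j$;
and $f(x)$ lies in the $k$-span of $f_1(x), \ldots, f_r(x)$ for every $f \in W$.
\end{definition}

\subsection{The rank of the derivative}

For $x \in V(\Omega(u))$, let $x'$ be the functional with $x'(\mu)=\frac{d}{du}x(\mu)$
for each monomial $\mu$.

\begin{proposition} \label{Prank}
Suppose $x \in V(\Omega(u))$ is admissible.
Then $\Cat_e(x')$ has rank less than $N$ for all $0 \leq e \leq d$.
\end{proposition}

\begin{proof}
Let $\Delta$ be an $N \times N$ minor of $\Cat_e(x')$.
Then $\Delta\,(du)^{\otimes N}$ is a rational section of $\omega_{\PP^1}^{\otimes N}$.
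This line bundle has negative degree, so it suffices to show that the section has no pole.

Fix a closed point of $\PP^1_\Omega$, with local ring $\CO$, valuation $v$ and uniformizer $\varpi$.
Let $\partial=d/d\varpi$.
We must show that the $N \times N$ minors of $\Cat_e(\partial x)$ lie in $\CO$.
Let $-h$ be the minimum of $v(x(\mu))$ over the monomials $\mu$ of degree $d$.
If $h \leq 0$, then all entries of $\Cat_e(\partial x)$ lie in $\CO$.
So suppose $h \geq 1$. Then
\begin{equation} \label{Ebig}
v(\partial x(\mu)) \geq -h-1 \geq -2h
\end{equation}
for each monomial $\mu$ of degree $d$.

We first show that $v(\partial (f(x))) \geq -h$ for all $f \in W$.
By admissibility, $\partial (f(x))$ is a $k$-linear combination of the elements
$\partial (f_j(x))=-\partial z_j$.
If $v(z_j) \geq 0$, then $v(\partial z_j) \geq 0$.
If $v(z_j) \leq -1$, then $q\,v(z_j)=v(f_j(x)) \geq -(p+1)h$.
Since $q \geq 2(p+1)$, in this case
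$$v(\partial z_j) \geq v(z_j)-1 \geq 2v(z_j) \geq -h.$$

Next, choose a monomial on which $x$ has valuation $-h$ and write it as $\nu t_j$.
For $i \neq j$, let $\alpha_i=(x(\nu t_i)/x(\nu t_j))^p$, which lies in $\CO$.
Let $f \in W$ be the polynomial obtained from (\ref{Ebeta}) for this $\nu$ and $j$ and for
arbitrary $\mu$ and $i \neq j$.
Since $\partial$ kills $p$th powers,
$$\partial(f(x))=x(\nu t_j)^p \cdot (\partial x)\big(\mu\,(t_i^p-\alpha_i t_j^p)\big).$$
Let ${\mathfrak a} \subset \CO[t_0, \ldots, t_s]$ be the ideal generated by the forms
$t_i^p-\alpha_i t_j^p$. It follows that
\begin{equation} \label{Esmall}
v((\partial x)(g)) \geq ph-h \geq h \quad \mbox{ for all } g \in {\mathfrak a}_d.
\end{equation}

Call a monomial {\it reduced} if each $t_i$ with $i \neq j$ occurs in it with exponent less than $p$.
There are at most $p^s$ reduced monomials of degree $e$.
Every other monomial of degree $e$ is congruent modulo ${\mathfrak a}$ to an $\CO$-multiple of a
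reduced one.
From each non-reduced row of $\Cat_e(\partial x)$, subtract the corresponding multiple of a reduced row.
These operations are invertible over $\CO$, so they preserve the $\CO$-module generated by
the $N \times N$ minors.

In the new matrix, the reduced rows have entries of valuation at least $-2h$ by (\ref{Ebig}).
The other rows have entries of valuation at least $h$ by (\ref{Esmall}).
Since $N=3p^s$, each $N \times N$ minor has valuation at least $p^s(-2h)+2p^s h=0$.
\end{proof}

\subsection{The constant point attached to a solution}

We recall two facts about Hilbert functions.
They are special cases of the theorems of Macaulay \cite[Thm.\ 4.2.10]{BH} and
Gotzmann \cite{Got}, \cite[Thm.\ 4.3.3]{BH}.
Suppose $J$ is a homogeneous ideal in a polynomial ring over a field.
Let $H$ be the Hilbert function of the quotient and suppose $H(e) \leq e$ for some $e \geq 1$.
\begin{description}
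\item{(M)} Then $H(e+1) \leq H(e)$.
\item{(G)} If $J$ is generated in degree $e$ and $H(e+1)=H(e)$, then $H(i)=H(e)$ for all $i \geq e$.
\end{description}
We use these facts to pass from a functional of small rank to a finite scheme,
in the same way as Buczy\'nska and Buczy\'nski \cite{BB}.

\begin{proposition} \label{Ppoint}
Suppose $D \subset \PP^s$ has large gonality.
Suppose $x \in V(\Omega(u))$ is admissible and does not lie in $V(\Omega)$.
Suppose that all common zeros of $\Ann(x)_\ell$, over an algebraic closure of $\Omega(u)$, lie in $D$.
Then the forms in $\Ann(x)_\ell$ have a common zero $\tau \in D(\Omega)$.
\end{proposition}

\begin{proof}
Let $K=\Omega(u)$. We first reduce to the case $x' \neq 0$.
Since $x$ is not constant, there is a largest $i$ such that $x$ is defined over $K_0=\Omega(u^{p^i})$.
Each $z_j$ is both separable and purely inseparable over $K_0$, so it lies in $K_0$.
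Thus $x$ is admissible over $K_0$.
The space $\Ann(x)_\ell$ is the kernel of a matrix over $K_0$, so it has a basis defined over $K_0$.
We can therefore replace $K$ by $K_0$, and then $x' \neq 0$.

Let $H(e)$ be the rank of $\Cat_e(x')$.
By Proposition \ref{Prank}, $1 \leq H(e) \leq N-1$ for $0 \leq e \leq d$.
By (M), $H$ is non-increasing on the $N+1$ integers $2\ell+N, \ldots, d$.
So there is an $e$ with $2\ell+N \leq e<d$ and $H(e)=H(e+1)$. Call this value $c$.

Let $J$ be the ideal generated by $\Ann(x')_e$.
The codimension of $J_{e+1}$ is at most $c$ by (M).
It is at least $c$ since $J \subset \Ann(x')$.
By (G), $J$ defines a finite subscheme $\Sigma \subset \PP^s_K$ of length $c$, where $1 \leq c<N$.

Suppose $g \in \Ann(x)_\ell$ and let $g'$ be obtained by differentiating the coefficients of $g$.
For each monomial $\mu$ of degree $d-2\ell$, differentiate the equation $x(g^2\mu)=0$.
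This gives
$$x'(g^2\mu)+2\,x(gg'\mu)=0.$$
The second term vanishes because $g \in \Ann(x)$. Thus $g^2 \in \Ann(x')$.
It follows that $g^2S_{e-2\ell} \subset J$, so $g$ vanishes at every point of $\Sigma$.
In particular, every point of $\Sigma$ lies in $D_K$.

Choose a point of $\Sigma$, with residue field $L$. Then $[L:K]<N$.
So $L$ is the function field of a smooth projective curve $C'$ which has degree less than $N$
over $\PP^1_\Omega$.
The chosen point yields a morphism $C' \to D_\Omega$, which is constant since $D$ has large gonality.
Its value is the required point $\tau$.
\end{proof}

\section{Prescribing the rational curves} \label{Smain}

In Section \ref{Sfamily}, we state the main theorem.
The variety $X$ is constructed in Section \ref{Sconstruct}.
Section \ref{Sexist} produces rational curves on it, and
Section \ref{Sproof} shows that all rational curves on it lie over members of the family.
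The applications are in Section \ref{Sappl}.

\subsection{Families of unirational subvarieties} \label{Sfamily}

For an $\Omega$-point $\tau$ of a variety, let $k_\tau$ be the algebraic closure of $k(\tau)$ in $\Omega$.
Note that $\Omega$ has infinite transcendence degree over $k_\tau$.

\begin{definition}
A {\it covering family of unirational subvarieties} of a variety $B$ consists of
a projective variety $T$ of positive dimension and a closed subvariety $Z \subset T \times B$
which dominates both factors.
For $\tau \in T(\Omega)$, let $Z_\tau \subset B_{k_\tau}$ be the reduced fibre.
We require that $Z_\tau$ be irreducible and unirational when $\tau$ is generic over $k$.

The family is {\it $m$-transitive} if, for such $\tau$, the points of $Z_\tau^m(\Omega)$ which are
generic over $k_\tau$ are also generic over $k$ as points of $B^m(\Omega)$.
\end{definition}

Every such family is $1$-transitive, because $Z$ dominates $B$.

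\begin{theorem} \label{Tmain}
Suppose $Z \subset T \times B$ is a covering family of unirational subvarieties of $B$.
Then there is a smooth quasi-projective variety $X$ and a dominant morphism $\pi:X \to B$,
whose non-empty fibres have dimension $\dim X-\dim B$, with the following properties.
\begin{description}
\item{(i)} If $Y \subset X_\Omega$ is a unirational subvariety, for example the closure of a
rational curve, then $\pi(Y)$ lies in $Z_\tau$ for some $\tau \in T(\Omega)$.
\item{(ii)} If $\tau \in T(\Omega)$ is generic over $k$, then $\pi^{-1}(Z_\tau)_{\rm red}$
is a unirational variety.
\item{(iii)} If the family is $m$-transitive for some $m \geq 2$, then $X$ is $m$-connected.
\end{description}
\end{theorem}

\subsection{Construction of the cover} \label{Sconstruct}

\paragraph{Preparing the family.}

By Lemma \ref{Lgon}, choose a finite surjective morphism $D \to T$ with $D \subset \PP^s$
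of large gonality. Let $N=3p^s$.
The geometric generic fibre of $D \times_T Z \to D$ is irreducible.
So exactly one reduced irreducible component $Z_1$ of $D \times_T Z$ dominates $D$.
It also dominates $Z$, and hence $B$.

By \cite[4.6.6]{EGA}, there is a finite purely inseparable extension of $k(B)$ over which
the reduced generic fibre of $Z_1 \to B$ is geometrically reduced.
Normalize a sufficiently small open subset of $B$ in this extension.
This gives a smooth affine variety $B'$ and a morphism $B' \to B$ which is a finite universal
homeomorphism onto a dense open subset.
Let $Z'=(Z_1 \times_B B')_{\rm red}$. It is a closed subvariety of $D \times B'$.

Suppose $\tau \in D(\Omega)$ is generic over $k$, with image $\overline{\tau} \in T(\Omega)$.
Then $k_\tau=k_{\overline{\tau}}$, and the reduced fibre $Z'_\tau$ is the reduced preimage of
$Z_{\overline{\tau}}$ in $B'_{k_\tau}$.
It is irreducible, and it is unirational by Lemma \ref{Luni}(i).
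Thus $Z'$ is a covering family of unirational subvarieties of $B'$.
It is $m$-transitive if $Z$ is.

For a point $y$ of $B'$ with values in a field, let $D_y \subset \PP^s$ be the fibre of $Z'$ over $y$.
Let $I(D_y)$ be its saturated homogeneous ideal.
Choose $\ell \geq 1$ so that the generic fibre is cut out by forms of degree $\ell$,
and let $d=2\ell+2N$.
By generic flatness and by cohomology and base change, we can shrink $B'$ so that:
\begin{description}
\item{(a)} each $D_y$ is non-empty, geometrically reduced, and cut out by $I(D_y)_\ell$;
\item{(b)} for $e=\ell$ and $e=d$, the spaces $I(D_y)_e$ are the fibres of a subbundle of
$S_e \otimes \CO_{B'}$.
\end{description}

\paragraph{The vector bundle.}

We use the notation of Section \ref{Sforms} for these values of $s$ and $\ell$.
Let $E \subset B' \times V$ be the vector bundle over $B'$ whose fibre $E_y$ is the annihilator
of $I(D_y)_d$.
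If $y$ is a geometric point, then $D_y$ is reduced, so
\begin{equation} \label{Espan}
E_y \mbox{ is spanned by the functionals } \epsilon_\tau \mbox{ with } \tau \in D_y.
\end{equation}
If $x \in E_y$, then $I(D_y)_\ell \subset \Ann(x)_\ell$.
Let $E^\circ \subset E$ be the locus where these two spaces are equal.

\begin{lemma} \label{Lopen}
The locus $E^\circ$ is open and non-empty.
\end{lemma}

\begin{proof}
By (b), the codimension $c$ of $I(D_y)_\ell$ is constant.
The rank of $\Cat_\ell(x)$ is at most $c$ on $E$, and $E^\circ$ is the locus where it equals $c$.
So $E^\circ$ is open.

Let $y \in B'(k)$. Choose $\tau_1, \ldots, \tau_c \in D_y(k)$ so that evaluation at these points
identifies $S_\ell/I(D_y)_\ell$ with $k^c$.
Since $d-\ell \geq \ell$, the same points impose independent conditions on $S_{d-\ell}$.
Let $x=\sum_i \epsilon_{\tau_i}$.
A form $g$ of degree $\ell$ lies in $\Ann(x)$ exactly when all $g(\tau_i)$ vanish,
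that is, when $g \in I(D_y)_\ell$. So $(y,x) \in E^\circ$.
\end{proof}

\paragraph{The cover.}

Choose $\beta_1, \ldots, \beta_r \in \CB$ so that the polynomials $f_j(x)=\beta_j(x,x)$ restrict to
a $k$-basis of the image of $W$ in $H^0(E,\CO_E)$.
Let $X_0 \to E$ be the $\FF_q^r$-torsor with equations
$$z_j^q-z_j=f_j(x), \qquad 1 \leq j \leq r.$$
It is finite \'etale over $E$, so $X_0$ is smooth and affine.
Let $X \subset X_0$ be the preimage of $E^\circ$ and let $\pi$ be the composition $X \to B' \to B$.
The first map is smooth and the second is quasi-finite and dominant.
So $\pi$ is dominant and its non-empty fibres have dimension $\dim X-\dim B$.
The irreducibility of $X$ is part of the next proposition.

\subsection{Existence of rational curves} \label{Sexist}

\begin{proposition} \label{Pleaf}
Suppose $\tau \in D(\Omega)$ is generic over $k$.
Then $X_\tau=X_0 \times_{B'} Z'_\tau$ is a unirational $k_\tau$-variety.
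Furthermore, $X_0$ is irreducible.
\end{proposition}

\begin{proof}
The vector bundle $E_\tau=E \times_{B'} Z'_\tau$ is a unirational $k_\tau$-variety.
Let $F$ be its function field and let $(y,x) \in E_\tau(F)$ be its generic point.
Then $(\tau,y)$ lies over the generic point of $Z'$.
Since $\epsilon_\tau \in E_y$, the rule $u \mapsto (y,x+u\epsilon_\tau)$ defines a morphism
$\Af^1_F \to E_\tau$.
Let $\Gamma$ be the pullback of $X_\tau$ along this morphism.
By (\ref{Eline}), $\Gamma$ has equations
$$z_j^q-z_j=f_j(x)+\beta_j(\epsilon_\tau,x)\,u+\beta_j(x,\epsilon_\tau)\,u^p.$$

We check the hypothesis of Lemma \ref{Lline}.
Let $\lambda \in \FF_q^r$ be non-zero and let $\beta=\sum \lambda_j\beta_j$.
We claim that the linear form $\beta(\cdot,\epsilon_\tau)$ is not zero on $E_y$.
Its vanishing is a closed condition on the point $(\tau,y)$ of $Z'$, defined over $k$.
If it held at the generic point, it would hold at every point of $Z'$.
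By (\ref{Espan}), $\beta$ would then vanish on $E_{y_0} \times E_{y_0}$ for every $y_0 \in B'(k)$.
So $\sum \lambda_jf_j$ would vanish on $E$, contrary to the choice of the $f_j$.
This proves the claim.

Now consider $\beta(\epsilon_\tau,x)^p+\beta(x,\epsilon_\tau)$ as a polynomial over $k_\tau(y)$
in the coordinates of $x$ with respect to a basis of $E_y$.
The first summand is homogeneous of degree $p^2$ and the second is a non-zero linear form.
These coordinates are algebraically independent over $k_\tau(y)$, so the sum is not zero in $F$.

By Lemma \ref{Lline}, $\Gamma$ becomes isomorphic to the affine line over the perfect closure of $F$.
It therefore does so over some finite purely inseparable extension $F'$ of $F$.
In particular, $\Gamma$ is irreducible.
The scheme $X_\tau$ is finite \'etale over $E_\tau$.
So it is reduced, and its generic points lie over the generic point of $E_\tau$.
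All of these points are in the image of the fibre of $\Gamma$ at $u=0$.
Hence $X_\tau$ is irreducible and is dominated by $\Gamma_{F'} \simeq \Af^1_{F'}$.
By Lemma \ref{Luni}(i), $F'$ is contained in a rational function field over $k_\tau$.
Thus $X_\tau$ is unirational.

Finally, the finite \'etale cover $X_0 \to E$ has the connected pullback $\Gamma$.
So $X_0$ is connected. Since it is smooth, it is irreducible.
\end{proof}

\subsection{Proof of the main theorem} \label{Sproof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
We first prove (ii) and (iii).
Every generic point of $T(\Omega)$ lifts to a generic point $\tau \in D(\Omega)$.
Suppose the family is $m$-transitive, where now $m \geq 1$.
Choose a point $(\xi_1, \ldots, \xi_m)$ of $X_\tau^m(\Omega)$ which is generic over $k_\tau$.
Let $(y_i,x_i)$ be the image of $\xi_i$ in $E$.

By transitivity, $(y_1, \ldots, y_m)$ is generic over $k$ in $(B')^m$.
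The fibre coordinates of $x_1, \ldots, x_m$ are algebraically independent over
$k_\tau(y_1, \ldots, y_m)$, and hence over $k(y_1, \ldots, y_m)$.
So $k(\xi_1, \ldots, \xi_m)$ has transcendence degree $m \dim X_0$ over $k$.
In other words, $(\xi_1, \ldots, \xi_m)$ is generic over $k$ in $X_0^m$.

The case $m=1$ shows that $X_\tau$ meets the open set $X$.
Then (ii) follows from Proposition \ref{Pleaf}.
If $m \geq 2$, the points $\xi_i$ lie on a rational curve by Proposition \ref{Pleaf} and
Lemma \ref{Luni}(ii). This proves (iii).

For (i), first consider a rational curve on $X$.
It is given by a point $(y,x,z)$ of $X(K)$, where $K=\Omega(u)$.
By the definition of $E^\circ$ and by (a), the forms in $\Ann(x)_\ell=I(D_y)_\ell$ cut out
the non-empty subscheme $D_y$ of $D_K$.
We claim that they have a common zero $\tau \in D(\Omega)$.

If $x \in V(\Omega)$, then $\Ann(x)_\ell$ has a basis defined over $\Omega$,
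and the claim follows from the Nullstellensatz.
Otherwise, $x$ is non-constant, and it is admissible by the choice of the $f_j$.
Then the claim is Proposition \ref{Ppoint}.

Thus $(\tau,y) \in Z'(K)$.
Since $\tau$ is constant and $Z'$ is closed, the whole curve lies over $Z'_\tau$.
So its image in $B$ lies in $Z_{\overline{\tau}}$, where $\overline{\tau}$ is the image of $\tau$ in $T$.

Now suppose $Y \subset X_\Omega$ is unirational.
Let $\phi:U \to Y$ be dominant, with $U$ open in an affine space over $\Omega$.
For $\xi \in \phi(U(\Omega))$, let $T_\xi \subset T_\Omega$ be the closed set of $\tau$
such that $\pi(\xi) \in Z_\tau$.
Each $T_\xi$ is non-empty by (a).
Any finitely many of them have a common point, by Lemma \ref{Luni}(ii) and the case of a curve.
Since $T_\Omega$ is noetherian, all of them have a common point $\tau \in T(\Omega)$.
Then $Z_\tau$ contains the image of a dense subset of $Y$, so it contains $\pi(Y)$.
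\end{proof}

\subsection{Applications: general points and rational surfaces} \label{Sappl}

\begin{corollary} \label{Clinear}
Suppose $n \geq m \geq 2$.
Then there is a smooth quasi-projective $k$-variety $X$ which is $m$-connected but not
$(m+1)$-connected.
It has a dominant morphism $\pi:X \to \PP^n$ which maps every unirational subvariety of $X_\Omega$
into a linear space of dimension $m-1$.
In particular, every unirational subvariety has codimension at least $n-m+1$.
\end{corollary}

\begin{proof}
Let $T$ be the Grassmannian of $(m-1)$-planes in $B=\PP^n$ and let $Z$ be the universal plane.
The $m$-fold fibre product of $Z$ over $T$ is irreducible and surjects onto $B^m$.
So the family is $m$-transitive.
Let $X$ be given by Theorem \ref{Tmain}. It is $m$-connected by (iii).
The statements about unirational subvarieties follow from (i) and from the dimension of the fibres
of $\pi$.

A generic point of $X^{m+1}$ maps to a generic point of $(\PP^n)^{m+1}$.
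Since $n \geq m$, the entries of the latter do not lie in an $(m-1)$-plane.
By (i), $X$ is not $(m+1)$-connected.
\end{proof}

\begin{corollary} \label{Csurface}
Suppose $B$ is a rationally connected projective $k$-variety of dimension at least $2$.
Then there is a smooth $2$-connected variety $X$ and a dominant morphism $\pi:X \to B$
such that $\dim \pi(Y) \leq 1$ for every unirational subvariety $Y \subset X_\Omega$.
\end{corollary}

\begin{proof}
Choose a point $(y_1,y_2)$ of $B^2(\Omega)$ which is generic over $k$.
Let $R \subset B_\Omega$ be the reduced closure of a rational curve through $y_1$ and $y_2$.
Let $\tau$ be the corresponding $\Omega$-point of the Hilbert scheme of $B$,
and let $T$ be its closure over $k$.
Let $Z$ be the reduced universal family over $T$.

The universal family is flat over $T$ and its generic fibre is a geometrically integral curve.
So $Z$ is irreducible and all of its fibres have dimension $1$.
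The variety $Z$ dominates $B$ since $y_1 \in R$, and so $\dim T>0$.
The irreducible variety $Z_\tau^2$ contains the point $(y_1,y_2)$, which lies over the generic point
of $B^2$.
Hence the generic point of $Z_\tau^2$ also lies over the generic point of $B^2$.
So the family is $2$-transitive, and Theorem \ref{Tmain} gives the result.
\end{proof}

\begin{remark} \label{Rlimits}
These results have three limitations.
First, the dimension of $X$ is very large, and we have not resolved the singularities of its
compactifications.
Any smooth projective model of the variety in Corollary \ref{Clinear} would again be $m$-connected
and not $(m+1)$-connected.
Second, such a model could not be separably rationally connected, by \cite[IV.3.9]{Ko}.
So the construction does not address whether separably rationally connected varieties are unirational,
and it says nothing about characteristic $0$.
Third, $X$ is swept out by the unirational varieties $\pi^{-1}(Z_\tau)$.
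Thus Corollary \ref{Csurface} excludes only those unirational surfaces whose image in $B$ is a surface.
\end{remark}

\end{document}
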